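\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{\sc Theorem}
\newtheorem{lem}[equation]{\sc Lemma}
\newtheorem{prop}[equation]{\sc Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{defin}{Definition}
\newtheorem*{ex}{Example}

\newcommand{\V}{\mathbb V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\lo}[1]{\leq_{\mathsf{#1}}}
\newcommand{\Imat}{\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)}
\newcommand{\Lmat}{\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cok}{Cok}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
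\end{center}

\begin{center}
{\large\bf Exchange moves and the boundary order\\ for invariant subspace varieties}

\bigskip
\parbox{10cm}{\footnotesize{\bf Abstract:}
The irreducible components of the variety of short exact sequences
$0\to N_\alpha\to N_\beta\to N_\gamma\to0$ of nilpotent operators
correspond to Littlewood-Richardson tableaux. Kosakowska and Schmidmeier
proved that six natural partial orders on these tableaux agree if
$\beta\setminus\gamma$ is both a horizontal and a vertical strip.

We show that for every horizontal strip the ext-, the degeneration and the
boundary order agree, and that they are generated by an explicit move on
$(0,1)$-matrices. If at most one row of the strip has more than two boxes,
they also agree with the hom-order and the dominance order. Both hypotheses
are sharp: the first result fails for one column with two boxes, the second
for two rows with three boxes. For arbitrary shapes we strengthen the known
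necessary condition for the boundary relation, and we determine the orders
up to the addition of split embeddings.}

\medskip
\parbox{10cm}{\footnotesize{\bf MSC 2020:} 14L30, 16G20, 05E10, 47A15.}

\medskip
\parbox{10cm}{\footnotesize{\bf Key words:} Invariant subspace,
Littlewood-Richardson tableau, Degeneration, Torus action, $(0,1)$-matrix.}
\end{center}

\section{Introduction}

Once the irreducible components of a variety have been listed, one wants to
know how they are attached to one another. For invariant subspaces of
nilpotent operators the list is provided by Littlewood-Richardson (LR-)
tableaux, and the attachments give rise to a partial order on the tableaux.
This order has a combinatorial description when no two boxes of the skew
diagram share a row or a column. In this paper we remove the condition on
the rows.

We use the setting of Kosakowska and Schmidmeier \cite{KS}. The field $k$ is
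algebraically closed, $N_\alpha=\bigoplus_c k[T]/(T^{\alpha_c})$, and the
parts of a partition are the \emph{columns} of its diagram. Let
$\V=\V_{\alpha,\gamma}^\beta$ be the variety of embeddings
$f:N_\alpha\to N_\beta$ with cokernel $N_\gamma$, and let
$\cT=\cT_{\alpha,\gamma}^\beta$ be the set of LR-tableaux of shape
$(\alpha,\beta,\gamma)$, so the entry $i$ occurs $\alpha'_i$ times. Each
embedding has a tableau. The closures of the sets $\V_\Gamma$ of embeddings
with tableau $\Gamma$ are the irreducible components of $\V$.

Four partial orders on $\cT$ are the transitive closures of the following
relations between $\Gamma$ and $\tG$.
\begin{itemize}
\item $\lo{ext}$: There is a short exact sequence of embeddings whose middle
  term lies in $\V_\Gamma$ while the sum of its end terms lies in $\V_{\tG}$.
\item $\lo{deg}$: The closure of some orbit of
  $\Aut N_\alpha\times\Aut N_\beta$ in $\V_\Gamma$ meets $\V_{\tG}$.
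\item $\lo{boundary}$: The closure of $\V_\Gamma$ meets $\V_{\tG}$.
\item $\lo{hom}$: Some $f\in\V_\Gamma$ and $g\in\V_{\tG}$ satisfy
  $f\lo{hom}g$, that is, $\dim\Hom(f,h)\leq\dim\Hom(g,h)$ for every
  embedding $h$.
\end{itemize}
Moreover, $\Gamma\lo{dom}\tG$ means that for all $r$ and $i$, the first $r$
rows of $\tG$ contain at least as many entries $\leq i$ as those of $\Gamma$.
By \cite[Sections 3 and 4]{KS}, for every shape
\begin{equation}\label{known}
\lo{ext}\;\Rightarrow\;\lo{deg}\;\Rightarrow\;\lo{boundary}\;\Rightarrow\;\lo{dom},
\qquad
\lo{deg}\;\Rightarrow\;\lo{hom}\;\Rightarrow\;\lo{dom}.
\end{equation}
The main theorem of \cite{KS} states that these five orders and the box order
coincide if $\beta\setminus\gamma$ is a horizontal strip (at most one box in
each column) and also a vertical strip (at most one box in each row).

\subsection{Horizontal strips}

The box order can miss relations as soon as one row has two boxes, and we
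replace it as follows. An LR-tableau is encoded by a $(0,1)$-matrix whose
column sums are the parts of $\alpha$ and whose row sums are the row lengths
$\nu_r$ of $\beta\setminus\gamma$. This matrix is \emph{sorted}: for each $r$,
the sum of its first $r$ rows is a weakly decreasing vector. The
\emph{exchange order} $\lo{exch}$ on sorted matrices is generated by the move
which replaces a submatrix $\Imat$ by $\Lmat$; see Section~\ref{sec-orders}.
The number of sorted matrices is the Kostka number $K_{\alpha',\nu}$. For a
horizontal strip each of them encodes an LR-tableau.

\begin{thm}\label{thm-strip}
Suppose that $\beta\setminus\gamma$ is a horizontal strip or, more generally,
that $|\cT|=K_{\alpha',\nu}$. Then the partial orders
$$\lo{exch},\qquad\lo{ext},\qquad\lo{deg},\qquad\lo{boundary}$$
on $\cT$ coincide.
\end{thm}

In particular, the boundary order of a horizontal strip depends only on
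$\alpha$ and $\nu$, and not on the field.

\subsection{The range of the dominance criterion}

\begin{thm}\label{thm-dom}
In the situation of Theorem~\ref{thm-strip}, suppose that at most one row of
$\beta\setminus\gamma$ has more than two boxes, or that $\alpha$ has at most
three parts. Then all six partial orders
$$\lo{exch},\quad\lo{ext},\quad\lo{deg},\quad\lo{hom},\quad
\lo{boundary},\quad\lo{dom}$$
on $\cT$ coincide.
\end{thm}

If all rows have at most one box, then the box order equals the dominance
order \cite{KST}, and we recover the theorem of \cite{KS}. One might hope that
dominance governs all horizontal strips, or that the boundary order is the
degeneration order for all shapes. Both statements are false.

\begin{prop}\label{prop-sharp}
\leavevmode
\begin{enumerate}
\item[(a)] For $\alpha=(4,4,3,1)$ and a horizontal strip with row lengths
  $2,1,1,3,1,1,3$, the dominance order implies neither the boundary order nor
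  the hom-order.
\item[(b)] For $\alpha=(4,2)$, $\beta=(6,4,3,2,1)$, $\gamma=(4,3,2,1)$, the
  boundary order implies neither the hom-order nor the degeneration order.
\end{enumerate}
\end{prop}

By (a), none of the numbers one, two and three in Theorem~\ref{thm-dom} can be
increased. In (b) one column has two boxes and all others have one. In the
examples in \cite[Sections 3.2 and 4.3]{KS}, where the columns also have at
most two boxes, $\lo{exch}$ differs from $\lo{boundary}$ and $\lo{ext}$ from
$\lo{deg}$, respectively.

\subsection{Arbitrary shapes}

We write $\Gamma\cup E$ for the rowwise union of tableaux, which is the
tableau of a direct sum of embeddings.

\begin{thm}\label{thm-general}
Let $\alpha,\beta,\gamma$ be arbitrary. There are a tableau $E$ of an
embedding of the form $(0\subset N_\varepsilon)$ and a tableau $S$ of a split
embedding such that the following holds for all $\Gamma,\tG\in\cT$.
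\begin{enumerate}
\item[(a)] If $\Gamma\lo{boundary}\tG$ then $\Gamma\lo{exch}\tG$.
\item[(b)] For $\mathsf x\in\{\mathsf{ext},\mathsf{deg},\mathsf{boundary}\}$:
  $\;\Gamma\cup E\lo{x}\tG\cup E\iff\Gamma\lo{exch}\tG$.
\item[(c)] For
  $\mathsf x\in\{\mathsf{ext},\mathsf{deg},\mathsf{hom},\mathsf{boundary}\}$:
  $\;\Gamma\cup S\lo{x}\tG\cup S\iff\Gamma\lo{dom}\tG$.
\end{enumerate}
\end{thm}

Part (a) is strictly stronger than the dominance test in \cite{KS}.

Two questions are not answered here. We do not know whether the hom-order can
be added to Theorem~\ref{thm-strip} in the cases not covered by
Theorem~\ref{thm-dom}. And for shapes outside Theorem~\ref{thm-strip} we give
no combinatorial description of the boundary order on $\cT$ itself.

\subsection{Related results}

If all parts of $\alpha$ are at most two, the orders in \eqref{known} agree for
every shape \cite{KS-arc}. In \cite{KS-box}, box moves are extended to tableaux
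which are unions of columns, and short exact sequences are constructed from
them. This gives a sufficient condition for the boundary relation and is the
closest predecessor of our Proposition~\ref{prop-ext}. Kaniecki and Kosakowska
\cite{KK} extend the combinatorial theorem of \cite{KST} to varying $\alpha$,
again for strips which are horizontal and vertical.

On the set of \emph{all} $(0,1)$-matrices with given row and column sums, the
analogues of $\lo{dom}$ and $\lo{exch}$ are the Bruhat order of Brualdi and
Hwang \cite{BH} and the secondary Bruhat order. Brualdi and Deaett \cite{BD}
found that these differ, and Section~\ref{sec-example} exhibits the same
phenomenon for tableaux. Fernandes, da Cruz and Salom\~ao \cite{FCS} proved
that they agree if all row sums are $1$ or all are $2$; Lemma~\ref{lem-bruhat}
extends this. Botta, Foster and Rim\'anyi \cite{BFR} identify the secondary
Bruhat order with the attraction order on the fixed points of a bow variety.
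We do not use their theorem, but Section~\ref{sec-torus} shares with their
paper the idea of reducing a closure relation to torus invariant curves.

The description of an embedding by the heights of the elements of the
submodule, and the construction in Lemma~\ref{lem-construct}, come from the
theory of valuated groups \cite{HRW,RW}. The stratification of the resulting
flag variety by tableaux is due to Spaltenstein \cite{Sp}.

\subsection{Organization of this paper}

Section~\ref{sec-tableaux} contains the combinatorics and attaches a flag to
each embedding. In Section~\ref{sec-boundary} we prove
Theorem~\ref{thm-general}(a) and separate the boundary order from dominance.
In Section~\ref{sec-algebraic} we realize exchange moves by short exact
sequences, finish the proofs of the three theorems, and treat the hom-order in
the two examples.

\section{Littlewood-Richardson tableaux and matrices}\label{sec-tableaux}

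We translate tableaux into matrices, compare the two combinatorial orders, and
explain how to read off the matrix of an embedding.

\subsection{Two orders on sorted matrices}\label{sec-orders}

\begin{notation}
Fix $\alpha=(\alpha_1,\dots,\alpha_m)$, $\beta$, $\gamma$ with
$\cT\neq\emptyset$. Put
$$n=\beta_1,\qquad\nu_r=\beta'_r-\gamma'_r,\qquad
\kappa_r=\gamma'_r-\gamma'_{r+1}.$$
Thus $\gamma$ has $\kappa_r$ parts equal to $r$, and $\beta\setminus\gamma$ is a
horizontal strip if and only if $\nu_{r+1}\leq\kappa_r$ for $1\leq r<n$.
Intervals consist of integers, and $\epsilon_c$ is the $c$-th unit vector.

Let $\cA$ be the set of $n\times m$ matrices with entries $0$ and $1$, row sums
$\nu_r$ and column sums $\alpha_c$. The row $M_r$ of $M\in\cA$ is also viewed as
a subset of $[1,m]$. Put
$$M^r=M_1+\dots+M_r\in\mathbb Z^m,\qquad\sigma_M(r,e)=M^r_1+\dots+M^r_e.$$
Let $\cS\subset\cA$ be the set of sorted matrices, those for which every $M^r$
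is weakly decreasing. Rearranging each $M^r$ in decreasing order preserves the
inequalities $M^{r-1}\leq M^r\leq M^{r-1}+(1,\dots,1)$, so it turns $M\in\cA$
into a matrix $M^*\in\cS$.
\end{notation}

A matrix $M\in\cA$ defines a filling of $\beta\setminus\gamma$ with weakly
increasing rows: a $1$ in position $(r,c)$ contributes the entry $M^r_c$ to row
$r$. The number $\rho^r_i$ of entries $i$ in the first $r$ rows is
\begin{equation}\label{count}
\rho^r_i=\#\{c:M^r_c\geq i\},
\end{equation}
so $M$ and $M^*$ have the same filling. For a filling with weakly increasing
rows and strictly increasing columns, the lattice permutation condition reads
$\rho^r_{i+1}\leq\rho^{r-1}_i$. It says that the $\rho^r$ are partitions whose
transposes grow by $(0,1)$-vectors. Hence each LR-tableau comes from a unique
sorted matrix, and a sorted matrix yields an LR-tableau exactly if the columns
of its filling increase strictly.

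From now on we regard $\cT$ as a subset of $\cS$. For a horizontal strip,
$\cT=\cS$. Listing the positions of the ones in each column identifies $\cS$
with the semistandard tableaux with column lengths $\alpha_c$ and content
$\nu$, so $|\cS|=K_{\alpha',\nu}$.

Since transposition reverses the dominance order of partitions, \eqref{count}
shows that on $\cT$
$$M\lo{dom}N\iff\sigma_M\geq\sigma_N.$$
We use this to define $\lo{dom}$ on $\cA$.

\begin{defin}
An \emph{interchange} $M\to N$ replaces a submatrix $\Imat$ in rows $r<s$ and
columns $c<d$ by $\Lmat$. The \emph{exchange order} $\lo{exch}$ on $\cS$ is
generated by the interchanges $M\to N$ with $M,N\in\cS$. On $\cT$ it is defined
by restriction.
\end{defin}

An interchange lowers $\sigma$ by one on $[r,s)\times[c,d)$ and leaves it
unchanged elsewhere. So $\lo{exch}$ is a partial order which implies $\lo{dom}$.

\begin{ex}
We write tableaux and matrices row by row. For $\alpha=(3,2)$,
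$\beta=(4,3,3,2,1)$, $\gamma=(3,2,2,1)$, the tableaux $1\,|\,2\,|\,13\,|\,2$ and
$1\,|\,1\,|\,22\,|\,3$ are incomparable in the box order
\cite[Section 2.1]{KS}. Their matrices $10\,|\,10\,|\,11\,|\,01$ and
$10\,|\,01\,|\,11\,|\,10$ differ by an interchange in rows $2$ and $4$.
\end{ex}

\begin{lem}\label{lem-onebox}
Let $M,N\in\cS$. Suppose that each $\delta_j=M^j-N^j$ is zero or of the form
$\epsilon_a-\epsilon_b$ with $a<b$. Then $M\lo{exch}N$.
\end{lem}

\begin{proof}
We use induction on the number of nonzero $\delta_j$. If they are consecutive
and all equal, then $M=N$ or $M\to N$ is an interchange. Otherwise there is a
$j$ with $\delta_{j-1}\neq\delta_j$ such that $\delta_i\neq0$ for some $i<j$
and for some $i\geq j$. Let $L$ be the matrix with $L^i=N^i$ for $i<j$ and
$L^i=M^i$ for $i\geq j$, and define $L'$ with the roles of $M$ and $N$
reversed. All their rows are rows of $M$ or $N$, except for
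$$L_j=M_j+\delta_{j-1}=N_j+\delta_j,\qquad
L'_j=M_j-\delta_j=N_j-\delta_{j-1}.$$
In a coordinate where $\delta_{j-1}$ or $\delta_j$ vanishes, both $L_j$ and
$L'_j$ have an entry in $\{0,1\}$. In any other coordinate, $\delta_{j-1}$ and
$\delta_j$ agree, because $\delta_j-\delta_{j-1}=M_j-N_j$ has no entry $\pm2$.
As $\delta_{j-1}\neq\delta_j$, there is at most one such coordinate $c$. There
the entries of $L_j$ and $L'_j$ are $M_{jc}\pm1$, and one of them lies in
$\{0,1\}$. So $L$ or $L'$ belongs to $\cS$, and by induction it lies between
$M$ and $N$ in the exchange order.
\end{proof}

\begin{lem}\label{lem-twocolumns}
Suppose that $M,N\in\cA$ agree outside the columns $c<d$, and that
$\max(M^j_c,M^j_d)\geq\max(N^j_c,N^j_d)$ for all $j$. Then $M^*\lo{exch}N^*$.
\end{lem}

\begin{proof}
Denote the two maxima by $p_j\geq q_j$, and put
$s_j=M^j_c+M^j_d=N^j_c+N^j_d$. For an integer $t\geq0$, the sequences
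$$\max(p_j-t,\;q_j)\qquad\text{and}\qquad\min(s_j-p_j+t,\;s_j-q_j)$$
grow in steps of $0$ or $1$ from $0$ to $\alpha_c$ and $\alpha_d$, respectively,
and their sum is $s_j$. Taking them as the partial sums of columns $c$ and $d$
we obtain $L(t)\in\cA$, with $L(0)^*=M^*$ and $L(t)^*=N^*$ for large $t$. Either
$L(t+1)^j=L(t)^j$, or two coordinates $x\geq y+2$ are replaced by $x-1$ and
$y+1$. Hence Lemma~\ref{lem-onebox} gives $L(t)^*\lo{exch}L(t+1)^*$.
\end{proof}

For $1\leq r<n$ let $g_r(M)$ be the number of columns of $M$ which read
$\binom01$ in rows $r$ and $r+1$.

\begin{lem}\label{lem-gaps}
If $\cT=\cS$, then $g_r(M)\leq\kappa_r$ for all $M\in\cS$ and $1\leq r<n$.
\end{lem}

\begin{proof}
For a horizontal strip, $g_r(M)\leq\nu_{r+1}\leq\kappa_r$. In general, assume
that $g=g_r(M)>0$. Permute the patterns $\binom10$ and $\binom01$ in rows
$r,r+1$ among their columns so that all $\binom10$ come first. The new matrix
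$L$ has $L^j=M^j$ for $j\neq r$. It is sorted, since $L^r_c<L^r_{c+1}$ would
force the patterns $\binom01$, $\binom10$ in columns $c$, $c+1$. So its filling
is an LR-tableau.

Let $i$ be the entry which the first column of pattern $\binom01$ contributes to
row $r+1$. All $g$ columns of this pattern contribute entries $\leq i$ to row
$r+1$. Those of pattern $\binom10$ contribute entries $\geq i$ to row $r$, and
those of pattern $\binom11$ contribute two consecutive numbers. Thus if row $r$
has $p$ entries $<i$, then row $r+1$ has $p+g$ entries $\leq i$. As the columns
of the tableau increase strictly, $\gamma'_{r+1}+p+g\leq\gamma'_r+p$.
\end{proof}

\subsection{Dominance implies the exchange order (for one long row)}

In this subsection we assume:
\begin{equation}\label{onelong}
\text{There is at most one $r$ with $2<\nu_r<m$.}
\end{equation}
Each of the two hypotheses in Theorem~\ref{thm-dom} implies this.

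\begin{lem}\label{lem-bruhat}
Assume \eqref{onelong}. If $M,N\in\cA$ and $M\lo{dom}N$, then a sequence of
interchanges in $\cA$ leads from $M$ to $N$.
\end{lem}

\begin{proof}
Let $D=\sigma_M-\sigma_N\geq0$ and $M\neq N$. By induction on the sum of the
values of $D$, it suffices to find rows $r<s$ and columns $c<d$ in which $M$ has
the submatrix $\Imat$ or $N$ has the submatrix $\Lmat$, and such that $D>0$ on
$[r,s)\times[c,d)$. We call this a \emph{step}. Put
$$P_j=\{e:D(j,e)>D(j-1,e)\},\qquad Q_j=\{e:D(j,e)<D(j-1,e)\}.$$
So $e\in P_j$ means that $|M_j\cap[1,e]|>|N_j\cap[1,e]|$, and $e\in Q_j$ means
the opposite strict inequality. Call $(r,s)$ \emph{linked} if $r<s$ and
$P_r\cap Q_s\neq\emptyset$. Choose $\ell$ with $M_\ell\neq N_\ell$ and
$\nu_\ell$ maximal. By \eqref{onelong}, every other row in which $M$ and $N$
differ has at most two ones.

\smallskip
\emph{Case 1: $Q_j=\emptyset$ for all $j<\ell$, and $P_j=\emptyset$ for all
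$j>\ell$.} Since $M$ and $N$ have the same column sums,
$\sum_j|M_j\cap M_\ell|=\sum_j|N_j\cap M_\ell|$. The term $j=\ell$ is larger on
the left, so $|N_j\cap M_\ell|>|M_j\cap M_\ell|$ for some $j\neq\ell$. Write
$$M_j\setminus N_j=\{x_1<x_2<\cdots\},\qquad
N_j\setminus M_j=\{y_1<y_2<\cdots\}.$$
For some $i$ we have $x_i\notin M_\ell$ and $y_i\in M_\ell$. If $j<\ell$, then
$x_i<y_i$ and $[x_i,y_i)\subset P_j$, so $D>0$ on $[j,\ell)\times[x_i,y_i)$. If
$j>\ell$, then $y_i<x_i$ and $[y_i,x_i)\subset Q_j$, so $D>0$ on
$[\ell,j)\times[y_i,x_i)$. In both cases $M$ has a step.

\smallskip
\emph{Case 2: otherwise.} As $D\geq0$ and $D(0,\cdot)=D(n,\cdot)=0$, there is a
linked pair $(r,s)$ with $\ell\notin[r,s]$. Choose one with $s-r$ minimal. Then
$\nu_r,\nu_s\leq2$, and $P_r\cap Q_j=\emptyset=P_j\cap Q_s$ for $r<j<s$. Hence
\begin{equation}\label{support}
D>0\quad\text{on}\quad[r,s)\times(P_r\cup Q_s).
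\end{equation}
Pick $e\in P_r\cap Q_s$. Let $x$ and $c$ be the largest elements $\leq e$ of
$M_r$ and of $N_s$, and let $y$ and $d$ be the smallest elements $>e$ of $M_s$
and of $N_r$, respectively. Then $[x,d)\subset P_r$ and $[c,y)\subset Q_s$, so
$[c,d)\subset P_r\cup Q_s$. Thus $N$ has a step in columns $c,d$ unless
$c\in N_r$ or $d\in N_s$.

If $c\in N_r$, then $N_r=\{c,d\}$ and $M_r=\{x'<x\}\subset[1,e]$. Now
$[x',c)\subset P_r$, so $[x',y)\subset P_r\cup Q_s$. The row $M_s$ contains $y$
and therefore misses one of $x'$, $x$. This column and the column $y$ give a
step in $M$.

If $d\in N_s$, then $N_s=\{c,d\}$ and $M_s=\{y<y'\}\subset(e,m]$. Now
$[d,y')\subset Q_s$, so $[x,y')\subset P_r\cup Q_s$. The row $M_r$ contains $x$
and misses one of $y$, $y'$, which again gives a step in $M$.
\end{proof}

\begin{prop}\label{prop-dom}
Assume \eqref{onelong}. Then $\lo{dom}$ and $\lo{exch}$ coincide on $\cS$.
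\end{prop}

\begin{proof}
Let $M\neq N$ be sorted with $D=\sigma_M-\sigma_N\geq0$. Let $L\to N$ be the
last interchange in a sequence given by Lemma~\ref{lem-bruhat}, say in rows
$r<s$ and columns $c<d$. Then $D>0$ on $[r,s)\times[c,d)$. We have
$(L^*)^j=N^j$ for $j\notin[r,s)$, while for $j\in[r,s)$
$$(L^*)^j=N^j+\epsilon_a-\epsilon_b,$$
where $a\leq c$ is minimal with $N^j_a=N^j_c$ and $b\geq d$ is maximal with
$N^j_b=N^j_d$. So $L^*\neq N$, and $L^*\lo{exch}N$ by Lemma~\ref{lem-onebox}.

The nonnegative function $e\mapsto D(j,e)$ has the increments $M^j_e-N^j_e$, so
it is concave on $[a-1,c]$ and on $[d-1,b]$. Being positive on $[c,d)$, it is
positive on $[a,b)$. Hence $M\lo{dom}L^*$, and we conclude by induction on the
sum of the values of $D$.
\end{proof}

\subsection{The flag of an embedding}

By a \emph{flag} in a $k[T]$-module $A$ we mean a chain of subspaces
$A=F_0\supseteq\dots\supseteq F_n=0$ with $TF_{r-1}\subseteq F_r$. An embedding
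$A\subset B$ with $T^nB=0$ has the flag $F_r=A\cap T^rB$. If $C$ is its
cokernel, then
\begin{equation}\label{types}
\dim B/T^rB=\dim A/F_r+\dim C/T^rC.
\end{equation}

Let $A=N_\alpha=A_1\oplus\dots\oplus A_m$, where $A_c=k[T]u_c$ has dimension
$\alpha_c$. Denote by $X$ the projective variety of flags in $A$ with
$\dim F_{r-1}/F_r=\nu_r$. By \eqref{types}, the flag of each $f\in\V$ lies in
$X$. The resulting map $\V\to X$ is a morphism, since $F_r$ is the kernel of a
map $A\to N_\beta/T^rN_\beta$ of constant rank.

For $F\in X$ the quotients $F_{r-1}/F_r$ are semisimple, so there is a matrix
$M(F)\in\cS$ such that $M(F)^r$ is the Jordan type of $A/F_r$. By
\cite[Section 2.2]{KS}, the number of entries $i$ in the first $r$ rows of the
tableau of an embedding is
$$\dim\frac{T^{i-1}A+T^rB}{T^iA+T^rB}=\dim\frac{T^{i-1}(A/F_r)}{T^i(A/F_r)}.$$
Comparison with \eqref{count} shows that \emph{an embedding with flag $F$ has
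the tableau $M(F)$}.

Each $L\in\cA$ defines a \emph{coordinate flag} $F^L\in X$ by
$$F^L_r=\bigoplus_cT^{L^r_c}A_c,\qquad\text{and}\qquad M(F^L)=L^*.$$
These are exactly the flags in $X$ whose members are spanned by subsets of the
basis $\{T^iu_c\}$.

\section{The boundary relation}\label{sec-boundary}

\subsection{The boundary relation implies the exchange order}\label{sec-torus}

We begin with a form of the standard argument which produces invariant curves.
Let a torus $H$ act diagonally on $W=k^p$, and let $\lambda$ be a cocharacter of
$H$ whose weights $w_1,\dots,w_p$ on the coordinates are nonzero. Write
$W=W^+\oplus W^-$ according to their signs.

\begin{lem}\label{lem-curve}
Let $Z\subset W$ be closed and $H$-stable, and suppose that $0$ lies in the
closure of $Z\setminus W^+$. Then $Z\cap W^-$ contains a point $z\neq0$ such
that the characters of the nonzero coordinates of $z$ are positive multiples of
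each other.
\end{lem}

\begin{proof}
There is an irreducible curve in $Z$ through $0$ which is not contained in
$W^+$. A branch of it gives a point $x(t)$ of $Z$ over $k[[t]]$ with $x(0)=0$
for which
$$\theta=\min\{\ord(x_i)/|w_i|:w_i<0\}$$
is a positive rational number. After replacing $t$ by a power, $\theta$ is an
integer. The point $\lambda(t^\theta)x(t)$ satisfies the equations of $Z$ and
has the coordinates $t^{\theta w_i}x_i(t)\in k[[t]]$. Its value at $t=0$ is a
nonzero point of $Z\cap W^-$.

Among such points choose $z$ with the fewest nonzero coordinates. Their
characters span a cone, which is pointed because $\lambda$ is negative on all of
them. Take a cocharacter $\mu$ which vanishes on one extremal ray and is
positive on the rest of the cone. The point $\lim_{t\to0}\mu(t)z\in Z\cap W^-$
retains exactly the coordinates of $z$ which belong to this ray. By minimality
it equals $z$.
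\end{proof}

Let $h=(t_0,\dots,t_m)\in H=(k^\times)^{m+1}$ act on $A$ by multiplying $T^iu_c$
with $t_0^it_c$. Since $hTh^{-1}=t_0T$, the torus $H$ acts on $X$ and preserves
$M(F)$. Let $\lambda$ be the cocharacter for which $T^iu_c$ has the weight
$im+c$. These weights are pairwise different.

For $F\in X$, the limit $\lim_{t\to0}\lambda(t)F$ is the coordinate flag whose
$r$-th member is spanned by the terms of lowest weight of the elements of $F_r$.
As $T^iA$ is spanned by the basis vectors of weight $>im$, passing to the limit
does not change $\dim(F_r\cap T^iA)$. These dimensions determine the type of
$A/F_r$, so
\begin{equation}\label{limit}
\lim_{t\to0}\lambda(t)F=F^L\quad\Longrightarrow\quad M(F)=L^*.
\end{equation}

\begin{prop}\label{prop-closure}
Let $M\in\cS$, and let $Y$ be the closure of $X_M=\{F\in X:M(F)=M\}$. Then
$M\lo{exch}M(F)$ for every $F\in Y$.
\end{prop}

\begin{proof}
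The set $Y$ is closed and $H$-stable. By \eqref{limit} it suffices to show that
$F^L\in Y$ implies $M\lo{exch}L^*$. Let $w(L)$ be the sum, over all $r$, of the
weights of the basis vectors in $F^L_r$. We use induction on $w(L)$ and may
assume that $L^*\neq M$.

Let $U_r$ be the span of the basis vectors outside $F^L_r$. Taking graphs
identifies $W=\bigoplus_r\Hom_k(F^L_r,U_r)$ with an open neighbourhood of $F^L$
in the product of Grassmannians which contains $X$. On the matrix coordinate
from $T^iu_c$ to $T^ju_d$, the torus acts by the character $t_0^{j-i}t_d/t_c$,
and $\lambda$ has nonzero weight on it. Put $Z=Y\cap W$. Under $\lambda$, each
point of $W^+$ tends to $0=F^L$, so $X_M\cap W^+=\emptyset$ by \eqref{limit}.
Thus Lemma~\ref{lem-curve} applies. It yields a flag $F\in Y$ with $F\neq F^L$
and $\lim_{t\to\infty}\lambda(t)F=F^L$, whose nonzero coordinates either all
have $c=d$, or all belong to the same pair $c\neq d$.

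In the first case each $F_r$ is the direct sum of the submodules $F_r\cap A_c$,
and these have the same dimensions as the $F^L_r\cap A_c$. A submodule of $A_c$
is determined by its dimension, so $F=F^L$, a contradiction. Therefore
$$F_r=G_r\oplus\bigoplus_{e\neq c,d}T^{L^r_e}A_e\qquad\text{with}\qquad
G_r\subset A_c\oplus A_d.$$
Let $F^K=\lim_{t\to0}\lambda(t)F\in Y$. The matrices $K$ and $L$ agree outside
the columns $c$ and $d$. The argument for \eqref{limit}, applied in
$A_c\oplus A_d$, shows that $(A_c\oplus A_d)/G_r$ has Jordan blocks of sizes
$K^r_c$ and $K^r_d$. So $F_r$ contains $T^q(A_c\oplus A_d)$ for
$q=\max(K^r_c,K^r_d)$. This condition is closed and $H$-invariant, hence it
holds for $F^L_r$. Thus $\max(L^r_c,L^r_d)\leq q$, and
Lemma~\ref{lem-twocolumns} gives $K^*\lo{exch}L^*$.

Finally, $F^K_r$ and $F^L_r$ correspond to the nonzero Pl\"ucker coordinates of
$F_r$ of lowest and of highest weight. Since $F$ is not fixed by $\lambda$, we
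have $w(K)<w(L)$. By induction $M\lo{exch}K^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}(a)]
Let $M$ be the matrix of $\Gamma$. The morphism $\V\to X$ maps the closure of
$\V_\Gamma$ into the closure of $X_M$. If the former contains an embedding with
tableau $\tG$, then $\Gamma\lo{exch}\tG$ by Proposition~\ref{prop-closure}. The
claim follows by transitivity.
\end{proof}

\subsection{Dominance does not imply the boundary order for horizontal strips}
\label{sec-example}

\begin{ex}
Let $\alpha=(4,4,3,1)$, $\beta'=(12,10,9,8,5,4,3)$ and
$\gamma'=(10,9,8,5,4,3)$. Then $\beta\setminus\gamma$ is a horizontal strip with
$\nu=(2,1,1,3,1,1,3)$. Consider the sorted matrices
$$M=\begin{pmatrix}1&1&0&0\\1&0&0&0\\1&0&0&0\\1&1&1&0\\0&0&1&0\\0&1&0&0\\0&1&1&1\end{pmatrix},
\qquad
N=\begin{pmatrix}1&1&0&0\\1&0&0&0\\1&0&0&0\\0&1&1&1\\0&1&0&0\\0&0&1&0\\1&1&1&0\end{pmatrix}.$$
Their tableaux are
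$$\Gamma=11\,|\,2\,|\,3\,|\,124\,|\,2\,|\,3\,|\,134,\qquad
\tG=11\,|\,2\,|\,3\,|\,112\,|\,3\,|\,2\,|\,344.$$
The function $\sigma_M-\sigma_N$ equals $1$ on $[4,6]\times[1,3]$ except at
$(5,2)$, and it vanishes elsewhere. So $M\lo{dom}N$.

A matrix $L$ with $M\lo{dom}L\lo{dom}N$ has the same first three rows as $M$.
Its last four rows have six ones in columns $2$ and $3$. Hence $L_4$ and $L_7$
are $1110$ and $0111$ in some order, and $L_5$ and $L_6$ are $0100$ and $0010$
in some order. Of these four matrices only $M$ and $N$ have $\sigma(5,2)=6$.
Thus no tableau lies strictly between $\Gamma$ and $\tG$ in the dominance order.

Since $M$ and $N$ differ in eight entries, they are not related by an
interchange. It follows that $\Gamma\not\lo{exch}\tG$, and so
$\Gamma\not\lo{boundary}\tG$.
\end{ex}

\section{The algebraic orders}\label{sec-algebraic}

\subsection{The exchange order implies the ext-order (for horizontal strips)}

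We first build embeddings from flags. Let $F$ be a flag in a finite dimensional
module $A$. We say that a finite family of elements $a_i\in F_{\gamma_i}$, with
\emph{degrees} $\gamma_i\in[1,n]$, \emph{generates} $F$ if
\begin{equation}\label{generate}
F_r=F_{r+1}+TF_{r-1}+\sum_{\gamma_i=r}ka_i\qquad\text{for }1\leq r<n.
\end{equation}

\begin{lem}\label{lem-construct}
If the $a_i$ generate $F$, then $A$ embeds in
$$B=\Big(A\oplus\bigoplus_ik[T]w_i\Big)\Big/\big(T^{\gamma_i}w_i-a_i\big)_i$$
with cokernel $N_\gamma$ and flag $F$.
\end{lem}

\begin{proof}
A basis of $A$ together with the $T^jw_i$, $0\leq j<\gamma_i$, is a basis of
$B$, and $B/A\cong N_\gamma$. An element $T^r(a+\sum p_iw_i)$ lies in $A$
exactly if $T^{\gamma_i}$ divides $T^rp_i$ for all $i$. Hence
$$G_r:=A\cap T^rB=T^rA+\sum_ik[T]\,T^{\max(r-\gamma_i,0)}a_i\;\subseteq\;F_r.$$
By \eqref{generate} and induction on $r$ we have $F_r=G_r+F_{r+1}$ for
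$0\leq r<n$. Descending induction gives $F_r=G_r$.
\end{proof}

An interchange in rows $r<s$ and columns $c<d$ is \emph{elementary} if the two
columns agree in all rows $j$ with $r<j<s$. If they differ in such a row $j$,
then the interchange is the composition, in a suitable order, of interchanges in
rows $r,j$ and in rows $j,s$. Each partial sum of the intermediate matrix is a
partial sum of the first or of the last matrix, so it is sorted if they are.
Hence \emph{the elementary interchanges in $\cS$ generate $\lo{exch}$}.

The next result holds for every shape.

\begin{prop}\label{prop-ext}
Let $M\to N$ be an elementary interchange in $\cS$, and suppose that
$g_j(N)\leq\kappa_j$ for $1\leq j<n$. Then $M,N\in\cT$ and $M\lo{ext}N$.
\end{prop}

\begin{proof}
Let the interchange take place in rows $r<s$ and columns $c<d$.

\smallskip
\emph{Step 1: a flag with matrix $M$.} Put $G_j=F^M_j\cap F^N_j$, so that
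$TG_{j-1}\subseteq G_j\subseteq G_{j-1}$. For $j\notin[r,s)$ let
$F_j=G_j=F^M_j=F^N_j$. For $j\in[r,s)$ we have $F^N_j=G_j\oplus kx_j$ and
$F^M_j=G_j\oplus ky_j$, where $x_j=T^{N^j_c}u_c$ and $y_j=T^{N^j_d-1}u_d$, and
we let
$$F_j=G_j\oplus kz_j,\qquad z_j=x_j+y_j.$$
We check that $TF_{j-1}\subseteq F_j\subseteq F_{j-1}$. For $j=r$ and $j=s$ this
follows from $G_i\subseteq F_i\subseteq F^M_i+F^N_i$. For $r<j<s$ it holds
because $Tz_i\in G_i$ and because $z_j$ equals $z_{j-1}$ or $Tz_{j-1}$, the
interchange being elementary. So $F\in X$. Since $N^j_c\geq N^j_d$, the term of
lowest weight in $z_j$ is $y_j$. Thus $M(F)=M$ by \eqref{limit}.

\smallskip
\emph{Step 2: generators.} Let $A'=A_d$ and $A''=A/A_d$. Let $F'_j=F_j\cap A'$,
and let $F''_j$ be the image of $F_j$ in $A''$. Then $F'\oplus F''=F^N$ under
the obvious identification $A'\oplus A''=A$.

Whenever a column $e$ of $N$ reads $\binom01$ in rows $j,j+1$, take the element
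$T^{N^j_e}u_e$ in degree $j$. Those with $e=d$ generate $F'$, and the others
generate $F''$. Lift each of the latter to the corresponding $F_j$. By the exact
sequences $0\to F'_j\to F_j\to F''_j\to0$, the resulting family generates $F$.
It has $g_j(N)\leq\kappa_j$ members of degree $j$. After adding zeros we get a
generating family $(a_i)$ whose degrees are the parts of $\gamma$.

\smallskip
\emph{Step 3: the extension.} Apply Lemma~\ref{lem-construct} three times: to
$A$ with all the $a_i$, to $A'$ with the $a_i$ which come from column $d$, and
to $A''$ with the images of the remaining $a_i$. The bases in the proof of the
lemma show that the natural maps form a short exact sequence
$$0\longrightarrow(A'\subset B')\longrightarrow(A\subset B)
\longrightarrow(A''\subset B'')\longrightarrow0.$$
The middle term has the flag $F$, the sum of the end terms has the flag $F^N$,
and both have cokernel $N_\gamma$. By \eqref{types}, both $B$ and $B'\oplus B''$
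are isomorphic to $N_\beta$. So the two embeddings lie in $\V$, and their
tableaux are $M$ and $N$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-strip} and~\ref{thm-dom}]
The hypothesis of Theorem~\ref{thm-strip} says that $\cT=\cS$. By
Lemma~\ref{lem-gaps} and Proposition~\ref{prop-ext}, $\lo{exch}$ implies
$\lo{ext}$. With \eqref{known} and Theorem~\ref{thm-general}(a) we obtain
$$\lo{exch}\;\Rightarrow\;\lo{ext}\;\Rightarrow\;\lo{deg}\;\Rightarrow\;
\lo{boundary}\;\Rightarrow\;\lo{exch}.$$
In the situation of Theorem~\ref{thm-dom}, \eqref{known} and
Proposition~\ref{prop-dom} add the implications
$\lo{deg}\;\Rightarrow\;\lo{hom}\;\Rightarrow\;\lo{dom}\;\Rightarrow\;\lo{exch}$.
\end{proof}

\subsection{Adding split embeddings}

\begin{proof}[Proof of Theorem~\ref{thm-general}(b)]
Let $\varepsilon$ have $m$ parts equal to $r$ for each $1\leq r<n$. Adding
$(0\subset N_\varepsilon)$ changes neither $\alpha$, nor $\nu$, nor the matrix
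of a tableau. It increases $\kappa_r$ by $m\geq\nu_{r+1}$, so the new shape is a
horizontal strip, and Theorem~\ref{thm-strip} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}(c)]
For any $S$, each of the four relations between $\Gamma\cup S$ and $\tG\cup S$
implies $\Gamma\cup S\lo{dom}\tG\cup S$, which is equivalent to
$\Gamma\lo{dom}\tG$.

For the converse let $\eta$ be the partition which has the parts
$1,\dots,\alpha_c-1$ for each $c$, and let $S_0$ be the tableau of the identity
map of $N_\eta$. Its $j$-th row consists of $\sum_{i>j}\alpha'_i$ entries $j$.
We show that $\Gamma\lo{dom}\tG$ implies $\Gamma\cup S_0\lo{exch}\tG\cup S_0$.
Then $S=S_0\cup E$ has the required property, where $E$ is given by Part (b) for
the enlarged shape.

Let $\mu_{ri}$ and $\widetilde\mu_{ri}$ count the entries $i$ in row $r$ of
$\Gamma$ and $\tG$. A \emph{swap} on an array of nonnegative integers subtracts
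one at positions $(r,i)$, $(s,j)$ and adds one at $(r,j)$, $(s,i)$, where $r<s$
and $j<i$. It is well known that dominance yields a sequence of swaps from $\mu$
to $\widetilde\mu$; we recall the argument. Put
$$D(r,e)=\sum_{p\leq r,\;q\leq e}(\widetilde\mu_{pq}-\mu_{pq})\;\geq\;0.$$
If $D\neq0$, use the notation from the proof of Lemma~\ref{lem-bruhat}. Choose
a linked pair $(r,s)$ with $s-r$ minimal, so that \eqref{support} holds, and let
$e\in P_r\cap Q_s$. Take $j\leq e$ maximal with $\widetilde\mu_{rj}>0$, and
$i>e$ minimal with $\widetilde\mu_{si}>0$. Then $[j,i)\subset P_r\cup Q_s$.
Undoing a swap at these positions of $\widetilde\mu$ lowers $D$ by one on
$[r,s)\times[j,i)$ and keeps it nonnegative, so induction applies.

The array $\mu$ vanishes at $(r,i)$ for $i>r$, and swaps preserve this property.
To such an array we attach a $(0,1)$-matrix which, for each unit at $(r,i)$, has
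one column with ones exactly in the rows $1,\dots,i-1,r$. The columns are
arranged by decreasing sums. The matrices of $\mu$ and $\widetilde\mu$ have the
fillings $\Gamma\cup S_0$ and $\tG\cup S_0$. A swap replaces the two columns
$\{1,\dots,i-1,r\}$ and $\{1,\dots,j-1,s\}$ by $\{1,\dots,i-1,s\}$ and
$\{1,\dots,j-1,r\}$. The maximum of their partial sums drops from $i$ to $i-1$
on $[r,s)$ and is unchanged elsewhere. Now apply Lemma~\ref{lem-twocolumns}.
\end{proof}

\subsection{The boundary order does not imply the hom-order}

We use the following test for the hom-order.

\begin{lem}\label{lem-hom}
Fix a finite system of homogeneous $k[T]$-linear equations in unknowns
$x_i\in F_{r_i}$. For $f\in\V$ let $s(f)$ be the dimension of its solution space
when $F$ is the flag of $f$. If $f\lo{hom}g$, then $s(f)\leq s(g)$.
\end{lem}

\begin{proof}
Put $B=N_\beta$ and $\Lambda=k[T]/(T^n)$. Apply $f$ to the equations, and
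express $x_i\in F_{r_i}$ as $f(x_i)=T^{r_i}y_i$ with $y_i\in B$. Up to a
constant independent of $f$, the number $s(f)$ is then the dimension of the
kernel, and hence of the cokernel, of a map
$$\Phi_f:A^p\oplus B^p\to B^q,\qquad(x,y)\mapsto Pf(x)+Qy,$$
where $P$ and $Q$ are fixed matrices over $\Lambda$. Let $h$ be the embedding of
$\{z\in\Lambda^q:zP=0,\;zQ=0\}$ into $\{z\in\Lambda^q:zQ=0\}$. Then
$\Hom_\Lambda(\Cok\Phi_f,\Lambda)\cong\Hom(f,h)$, and $\Hom_\Lambda(-,\Lambda)$
preserves dimensions.
\end{proof}

In both of our examples no tableau lies strictly between $\Gamma$ and $\tG$ in
the dominance order. By \eqref{known}, $\Gamma\lo{hom}\tG$ would therefore give
$f\in\V_\Gamma$ and $g\in\V_{\tG}$ with $f\lo{hom}g$.

\begin{proof}[Proof of Proposition~\ref{prop-sharp}(a)]
It remains to treat the hom-order for the tableaux in
Section~\ref{sec-example}. Let $F$ be the flag of an embedding with tableau
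$\Gamma$ or $\tG$. Then $A/F_5$ has type $(4,2,2)$ or $(3,3,1,1)$, respectively,
while $A/\soc A$ has type $(3,3,2)$. So $F_5$ and $\soc A$ are different
subspaces of dimension $4$, and both contain the $3$-dimensional space $F_6$.
Their sum $V$ has dimension $5$. The module $A/V$ has dimension $7$ and is a
quotient of $A/F_5$ and of $A/\soc A$. Hence its type is $(3,2,2)$ for $\Gamma$
and $(3,3,1)$ for $\tG$. The system
$$Ty=0,\qquad x+y+T^2z=0\qquad(x\in F_5,\;y,z\in F_0)$$
has a solution space of dimension $8+\dim A/(V+T^2A)$. This is $14$ on
$\V_\Gamma$ and $13$ on $\V_{\tG}$, so $\Gamma\not\lo{hom}\tG$ by
Lemma~\ref{lem-hom}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-sharp}(b)]
Each of the six rows has one box. Consider the LR-tableaux
$$\Gamma=1\,|\,2\,|\,1\,|\,3\,|\,2\,|\,4,\qquad
\tG=1\,|\,1\,|\,2\,|\,3\,|\,2\,|\,4.$$
For $\Gamma$, the modules $A/F_1,\dots,A/F_6$ have the types $(1)$, $(2)$,
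$(2,1)$, $(3,1)$, $(3,2)$, $(4,2)$. For $\tG$ the only change is that $(2)$
becomes $(1,1)$. So no tableau lies strictly between them. Let $u$, $v$ generate
the blocks of $A$ of sizes $4$, $2$, and let $b_i$ generate the block of
$B=N_\beta$ of size $i$. For $t\in k$ put
$$f_t(u)=T^2b_6+Tb_4+tb_2+b_1,\qquad f_t(v)=T^2b_4+T^2b_3+Tb_2.$$
The images of the basis vectors
$$u,\quad v,\quad Tu-tv,\quad Tv,\quad T^2u-Tv,\quad T^3u$$
lie in $T^rB\setminus T^{r+1}B$ for $r=0,1,\dots,5$, respectively. So $f_t$ is
injective, $F_r$ is spanned by the last $6-r$ of these vectors, and $f_t\in\V$
by \eqref{types}. The tableau of $f_t$ is $\Gamma$ for $t\neq0$ and $\tG$ for
$t=0$. Hence $\Gamma\lo{boundary}\tG$.

Now let $F$ be the flag of any embedding with tableau $\Gamma$ or $\tG$. The
type of $A/F_5$ forces $F_5=kT^3u$. Since $T^4$ annihilates the cokernel, the
image of the embedding contains $T^4B$, which gives $TF_4=F_5$. As $T^2$ does
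not annihilate $A/F_4$,
$$F_4=F_5+k(T^2u+aTv)\qquad\text{with }a\neq0.$$
Next, $F_3$ contains $T^2A$ and $F_4$, so it is spanned by $T^2u$, $T^3u$, $Tv$.
From $TF_2\subseteq F_3$ we get $F_2=F_3+k(bTu+v)$ with some $b\in k$ for
$\Gamma$, and $F_2=TA$ for $\tG$.

Given $f\in\V_\Gamma$, let $\theta=ab$ be the product of its two parameters, and
consider the system
$$Ty=0,\qquad T^2x+y=z,\qquad\theta\,T^2x+y=Tw$$
in $x,y\in F_0$, $z\in F_4$, $w\in F_2$. Let $\xi$ be the coefficient of $u$ in
$x$. For each of the flags just described, the solutions with $\xi=0$ form a
space of dimension $5+1+2=8$: the vector $x$ is arbitrary in a hyperplane, $y$
is arbitrary in $F_5$, and $w$ runs through a coset of $\soc A$ in $F_3$.

A solution with $\xi=1$ exists exactly if $\theta T^2u+aTv\in TF_2$, where $a$
is the parameter of the flag in question. For $f$ this holds, since
$TF_2=F_5+k(bT^2u+Tv)$. For every $g\in\V_{\tG}$ it fails, since then
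$TF_2=T^2A$ and $a\neq0$. Thus $s(f)=9>8=s(g)$. By Lemma~\ref{lem-hom},
$\Gamma\not\lo{hom}\tG$, and so $\Gamma\not\lo{deg}\tG$.
\end{proof}

\end{document}
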